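\documentclass{amsart}
\usepackage{amsmath, amsthm, amssymb}
\usepackage{geometry}
\usepackage[colorlinks=true, citecolor=red, linkcolor=blue, urlcolor=black]{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{remark}[theorem]{Remark}

\numberwithin{equation}{section}

\newcommand{\R}{\mathbb{R}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\cT}{\mathcal{T}}
\newcommand{\cE}{\mathcal{E}}
\newcommand{\cK}{\mathcal{K}}
\newcommand{\cN}{\mathcal{N}}
\newcommand{\cF}{\mathcal{F}}
\newcommand{\fm}{\mathfrak{m}}
\newcommand{\av}[1]{\langle #1\rangle}

\allowdisplaybreaks

\title[The converse of phase separation]
{The converse of phase separation for a critical elliptic system}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We study the competitive system
\[
-\Delta u_i=u_i^{\frac{n+2}{n-2}}
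+\beta\sum_{j\ne i}u_i^{\frac{2}{n-2}}u_j^{\frac{n}{n-2}}
\quad\text{in }\R^n,\qquad n\ge3,
\]
as $\beta\to-\infty$. Ceresa Dussel, Medina and Pistoia asked whether a
given sign-changing solution $w$ of the Yamabe equation is a limit of
solutions of this system, with one component for each nodal domain. We
prove that it is a limit of nonnegative solutions whenever it is
nondegenerate in the sense of Duyckaerts, Kenig and Merle. There is no
restriction on the dimension, the Morse index or the number of nodal
domains, no symmetry is needed, and the nodal set may be singular. For an
arbitrary finite-energy $w$, the same holds after adding a potential
which tends to zero and is supported in any prescribed ball. Both results
are valid on every closed manifold. In that setting nondegeneracy cannot
be dropped: for each $n\ge3$ we construct a metric on the $n$-torus and a
sign-changing solution of its Yamabe equation which is not a limit of
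solutions of the system. The existence proof uses no approximate solution.
It maximizes the energy over a finite-dimensional family of deformations
that preserve segregation, and minimizes in the remaining directions.
\end{abstract}

\maketitle

\section{Introduction}

This paper concerns the critical system with $m\ge2$ components
\begin{equation}\label{eq:system}
\begin{cases}
-\Delta u_i=u_i^{p}+\beta\displaystyle\sum_{j\ne i}u_i^{q}u_j^{q+1}
&\text{in }\R^n,\\
u_i\ge0,\qquad u_i\in\dot H^1(\R^n),&i=1,\dots,m,
\end{cases}
\qquad p:=\frac{n+2}{n-2},\quad q:=\frac2{n-2},
\end{equation}
where $n\ge3$ and $\beta<0$. It is a conformally invariant version of the
Gross--Pitaevskii system for a mixture of condensates which repel each
other.

When $\beta\to-\infty$, the repulsion drives the components onto disjoint
sets. This is called phase separation; see
\cite{CTV,CL,NTTV,TT,DWZ} for the subcritical theory and
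\cite{CP,CSS,CPT} for critical systems. With two components, the
difference of the limit profiles solves a single equation, which in our
case is the Yamabe equation
\begin{equation}\label{eq:nodal}
-\Delta w=|w|^{p-1}w\quad\text{in }\R^n,\qquad w\in\dot H^1(\R^n).
\end{equation}
Equation \eqref{eq:nodal} has many sign-changing solutions
\cite{Ding,dPMPP,MMW,FP,MM,LS}, and one would like to know which of them
arise in this way. Ceresa Dussel, Medina and Pistoia \cite{CMP} formulate
the problem as follows. \emph{Let $w$ be a sign-changing solution of
\eqref{eq:nodal}, with nodal domains $\Omega_1,\dots,\Omega_\ell$. Are
there positive solutions of \eqref{eq:system}, with $m=\ell$, such that
$u_i\to|w|\mathbf 1_{\Omega_i}$ as $\beta\to-\infty$?} They regard the
general question as out of reach. Instead they construct, for $n\ge5$ and
$\beta\to0^-$, solutions which imitate one particular $w$, the crown
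solution of del Pino, Musso, Pacard and Pistoia \cite{dPMPP}. A subcritical
version of the question is raised in \cite{EFPV}.

Earlier work on this converse problem deals mostly with subcritical
equations. For Lotka--Volterra systems with two species the coupling cancels
when the equations are subtracted, and Dancer and Du \cite{DD} used this to
continue nondegenerate limit profiles. Variational couplings do not cancel.
For them, Wei and Weth \cite{WW} and Terracini and Verzini \cite{TV} found
solutions close to certain radial nodal solutions, and Dancer \cite{Dancer}
continued certain solutions of the limit equation for two components.
Casteras and Sourdis \cite{CS} treated nondegenerate radial solutions, and
Kowalczyk, Pistoia and Vaira \cite{KPV} treated planar domains; see
\cite{Sourdis} for the linear theory in higher dimensions. These last
works insert a one-dimensional layer along a smooth interface between two
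components. For \eqref{eq:system}, the nodal solutions obtained as limits
in \cite{CP,CSS} have least energy in a class of symmetric functions, and
are not prescribed in advance.

To state our results, let $w$ be a sign-changing solution of
\eqref{eq:nodal}. It has finitely many nodal domains. A \emph{nodal
partition} is a decomposition of $\{w\ne0\}$ into disjoint nonempty sets
$D_1,\dots,D_m$, each of which is a union of nodal domains on which $w$ has
the same sign. The main examples are $(\Omega_1,\dots,\Omega_\ell)$ and
$(\{w>0\},\{w<0\})$. Following Duyckaerts, Kenig and Merle \cite{DKM}, we
call $w$ \emph{nondegenerate} if every solution $\phi\in\dot H^1(\R^n)$ of
$-\Delta\phi=p|w|^{p-1}\phi$ is tangent to the orbit of $w$ under the
M\"obius group.

\begin{theorem}\label{thm:main}
Let $n\ge3$, let $w$ be a nondegenerate sign-changing solution of
\eqref{eq:nodal}, and let $D_1,\dots,D_m$ be a nodal partition. There is
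$\beta_0<0$ such that for every $\beta\le\beta_0$ system \eqref{eq:system}
has a solution $u_\beta$, and
\[
u_{\beta,i}\longrightarrow|w|\mathbf 1_{D_i}
\quad\text{in $\dot H^1(\R^n)$ and uniformly, as }\beta\to-\infty,
\qquad i=1,\dots,m.
\]
If $n=3,4$, all the components are positive. If $n\ge5$ and
$K\subset D_i$ is compact, then $u_{\beta,j}=0$ on $K$ for all $j\ne i$ and
all large $|\beta|$, and this is so for any solutions with the same limit in
$\dot H^1(\R^n)$.
\end{theorem}

The last assertion is an instance of the dead cores studied by Tavares,
Verzini and Yu \cite{TVY}. It shows that, for $n\ge5$, the word
``positive'' in the question has to be read as ``nonnegative''.

Without nondegeneracy, the obstruction is finite-dimensional and can be
confined to any ball.

\begin{theorem}\label{thm:all}
Let $n\ge3$, let $w$ be any sign-changing solution of \eqref{eq:nodal}, let
$D_1,\dots,D_m$ be a nodal partition and let $B\subset\R^n$ be a ball. For
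all large $|\beta|$ there are potentials $V_\beta$ in a fixed
finite-dimensional subspace of $C_c^\infty(B)$, and solutions $u_\beta$ of
\eqref{eq:system} with $-\Delta+V_\beta$ in place of $-\Delta$, such that
$V_\beta\to0$ and $u_{\beta,i}\to|w|\mathbf 1_{D_i}$ in $\dot H^1(\R^n)$ as
$\beta\to-\infty$.
\end{theorem}

We prove both results for the Yamabe system on an arbitrary closed manifold
(Theorem~\ref{thm:manifold}). In that setting the obstruction really occurs,
so the converse of phase separation is false in general.

\begin{theorem}\label{thm:counter}
For every $n\ge3$ there are a smooth metric on the $n$-torus and a solution
$w$ of its Yamabe equation \eqref{eq:M-scalar} with the following
properties. The function $w$ has two nodal domains, $\nabla w\ne0$ on its
nodal set, and $(w^+,w^-)$ is not the limit in $H^1$ of nonnegative
solutions of the Yamabe system \eqref{eq:M-system}, with $m=2$ and $V=0$,
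along any sequence $\beta\to-\infty$.
\end{theorem}

Here $w^\pm:=\max\{\pm w,0\}$. A proof of Theorem~\ref{thm:main} by gluing
would face several obstacles. One would need an invertible model solution
at each singular point of the nodal set, where many components can meet.
For $n\ge5$ the energy is not of class $C^2$. Finally, $w$ is a saddle
point and lies on a noncompact orbit of solutions.

Our approach avoids any description of the transition layer. Composing with
a diffeomorphism, or multiplying by a positive function, preserves
segregation and changes the coupling energy only by a smooth weight. We show
that a finite-dimensional family of such deformations accounts for the whole
Morse index of $w$, because the singular part of the nodal set has zero
capacity. Along this family the energy of the system is strictly concave,
\emph{uniformly in $\beta$}, at every configuration which is close to the
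limit and has small coupling energy. Maximizing over the family turns the
saddle point into a strict constrained local minimum, and such a minimum
survives for large $|\beta|$. The kernel is handled by a penalty term, which
produces $V_\beta$. For nondegenerate $w$, conformal invariance forces
$V_\beta=0$.

Several of these ideas come from other problems. The persistence of strict
local minima is the principle of Kohn and Sternberg \cite{KS}. Maximizing
first over the unstable directions is the idea behind the Nehari manifold
and its generalizations \cite{SW}. A local minimax characterization of
nondegenerate minimal submanifolds is due to White \cite{White}, and
variational converses to singular limits were obtained by Jerrard and
Sternberg \cite{JS} and by De Philippis and Pigati \cite{DPP}. Minimization
is also the device used in \cite{CMP} to cope with the sublinear coupling.

\begin{remark}\rm
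Theorem~\ref{thm:main} applies in every dimension. Nondegeneracy was proved
by Musso and Wei \cite{MW} for the crown solutions with $k$ bubbles, for each
$n\ge3$ and a sequence of integers $k\to\infty$. It is also known for
solutions constructed in \cite{MMW}, for the double crowns when $n\ge4$
\cite{LiuSun}, and for a solution with two nodal domains in large odd
dimensions \cite{NP}. In particular, for every $n\ge4$ the system with two
components has solutions shaped like a crown in the strong competition
regime. Solutions made of bubbles in this regime are asked for in
\cite{CMP}. In ours, the size of the bubbles is determined by $k$ and not by
$\beta$.
\end{remark}

\begin{remark}\rm
We do not decide the question of \cite{CMP}, with $V_\beta=0$, for degenerate
solutions of \eqref{eq:nodal}. To our knowledge no such solution is known.
By Theorem~\ref{thm:counter}, an affirmative answer for them would have to
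use special properties of the round sphere.
\end{remark}

The rest of the paper is arranged as follows. Section~\ref{sec:setting}
states the result on manifolds and constructs the deformations. The
minimization is carried out in Section~\ref{sec:min}, and the Lagrange
multipliers are removed in Section~\ref{sec:mult}. Theorems~\ref{thm:main}
and~\ref{thm:all} are deduced in Section~\ref{sec:proof}.
Section~\ref{sec:counter} contains the counterexample.

\section{The problem: setting and deformations}\label{sec:setting}

Let $(M,g)$ be a smooth closed connected Riemannian manifold of dimension
$n\ge3$. Set $h:=\frac{n-2}{4(n-1)}\operatorname{Scal}_g$ and
$L:=-\Delta_g+h$. We consider the equation
\begin{equation}\label{eq:M-scalar}
Lw=|w|^{p-1}w\quad\text{in }M
\end{equation}
and, for $V\in C^\infty(M)$, the system
\begin{equation}\label{eq:M-system}
Lu_i+Vu_i=u_i^p+\beta\sum_{j\ne i}u_i^qu_j^{q+1},\qquad u_i\ge0
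\quad\text{in }M,\qquad i=1,\dots,m.
\end{equation}
Note that $2(q+1)=p+1$. Weak solutions in $H^1$ of either problem are
bounded by the Brezis--Kato argument \cite[Appendix~B]{Struwe}, and hence of
class $C^2$. We write $\|\cdot\|$ for the standard norm of $H^1(M)$ and of
$H:=H^1(M;\R^m)$. In Sections~\ref{sec:setting}--\ref{sec:mult}, integrals
are over $M$ unless indicated.

Fix a sign-changing solution $w$ of \eqref{eq:M-scalar} and a nodal partition
$D_1,\dots,D_m$. Let $\sigma_i$ be the sign of $w$ on $D_i$, and set
\[
u^0:=\big(|w|\mathbf 1_{D_1},\dots,|w|\mathbf 1_{D_m}\big)\in H,\qquad
\cN:=\ker\big(L-p|w|^{p-1}\big),\qquad d:=\dim\cN.
\]
If $\Omega$ is a nodal domain, testing \eqref{eq:M-scalar} with the
Lipschitz function $w\mathbf 1_\Omega$ gives
\[
\|w\mathbf 1_\Omega\|^2\le C\int_\Omega w^2
\le C|\Omega|^{2/n}\|w\mathbf 1_\Omega\|^2 .
\]
Thus there are finitely many nodal domains. For a conformal Killing field $Z$
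put
\[
\mathcal D_Zu:=Zu+\frac{\operatorname{div}Z}{p+1}\,u .
\]
We say that $w$ is \emph{nondegenerate} if $\cN$ consists of the functions
$\mathcal D_Zw$.

\begin{theorem}\label{thm:manifold}
Let $\mathcal O\subset M$ be open and nonempty. There are $\beta_0<0$ and a
$d$-dimensional space $\mathcal V\subset C_c^\infty(\mathcal O)$ such that,
for every $\beta\le\beta_0$, system \eqref{eq:M-system} has a solution
$u_\beta$ for some $V=V_\beta\in\mathcal V$, and
\[
u_\beta\to u^0\ \text{ in }H,\qquad V_\beta\to0
\qquad\text{as }\beta\to-\infty.
\]
If $w$ is nondegenerate, then $V_\beta=0$.
\end{theorem}

We use two known facts about a solution $z\not\equiv0$ of $\Delta_gz=cz$ in
$M$, with $c\in L^\infty(M)$. First, $z$ cannot vanish on an open set
\cite{Aronszajn}. Second, by Naber and Valtorta \cite{NV}, the
$\rho$-neighborhood of $\{z=|\nabla z|=0\}$ has volume at most $C\rho^2$,
with $C$ depending on $z$. In particular $\{z=0\}$ has measure zero.

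\subsection{The quadratic form}
If $\phi\in\cN\setminus\{0\}$, then $w\phi\not\equiv0$ in $\mathcal O$. We
can therefore choose $\theta_1,\dots,\theta_d\in C_c^\infty(\mathcal O)$ so
that
\begin{equation}\label{eq:theta}
\cN\ni\phi\longmapsto\Big(\int\theta_bw\phi\Big)_{b=1}^d\in\R^d
\quad\text{is an isomorphism.}
\end{equation}
Let $\mathcal V$ be their span. For scalar or vector valued $u$, define
\[
\Theta_b(u):=\frac12\int\theta_b\big(|u|^2-w^2\big),\qquad
P(u):=\frac12\sum_{b=1}^d\Theta_b(u)^2 .
\]
The penalized scalar energy
\[
I(v):=\frac12\int\big(|\nabla v|^2+hv^2\big)-\frac1{p+1}\int|v|^{p+1}+P(v)
\]
is of class $C^2$ on $H^1(M)$, and $I'(w)=0$. Its Hessian at $w$ is
\[
Q(\phi,\psi)=\int\big(\nabla\phi\cdot\nabla\psi+(h-p|w|^{p-1})\phi\psi\big)
+\sum_b\int\theta_bw\phi\int\theta_bw\psi .
\]
This form has trivial kernel. Indeed, let $Q(\phi,\cdot)=0$. Testing with all
$\psi\in\cN$ and using \eqref{eq:theta}, we get $\int\theta_bw\phi=0$ for
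every $b$. Then $\phi\in\cN$, and \eqref{eq:theta} gives $\phi=0$.

The operator associated with $Q$ is a bounded self-adjoint perturbation of
$-\Delta_g$ on $L^2(M)$, so its spectrum is discrete. Let $e_1,\dots,e_k$ be
$L^2$-orthonormal eigenfunctions spanning its negative subspace. As $0$ is
not an eigenvalue, there are $c,C>0$ with
\begin{equation}\label{eq:coercive}
Q(\phi,\phi)+C\sum_{a=1}^k\Big(\int e_a\phi\Big)^2\ge2c\|\phi\|^2
\qquad\text{for all }\phi\in H^1(M).
\end{equation}

\subsection{The unstable directions}
The next lemma is the reason why singular nodal sets cause no difficulty.

\begin{lemma}\label{lem:dense}
The functions $Xw+\zeta w$, with $X$ a smooth vector field and
$\zeta\in C^\infty(M)$, are dense in $H^1(M)$.
\end{lemma}

\begin{proof}
Let $\Sigma:=\{w=|\nabla w|=0\}$. Take smooth functions $0\le\chi_\rho\le1$
which vanish near $\Sigma$, equal $1$ outside its $\rho$-neighborhood, and
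satisfy $|\nabla\chi_\rho|\le C/\rho$. By the volume estimate they are
bounded in $H^1(M)$. Hence $\chi_\rho\phi\rightharpoonup\phi$ as $\rho\to0$,
for every smooth $\phi$. The subspace $C_c^\infty(M\setminus\Sigma)$ is thus
weakly dense, and so dense, in $H^1(M)$. If $\phi$ belongs to it, then
$\phi=Xw+\zeta w$ with
\[
X=\frac{\phi\,\nabla w}{w^2+|\nabla w|^2},\qquad
\zeta=\frac{\phi\,w}{w^2+|\nabla w|^2}.
\]
Since $w\in C^2$, it remains to approximate $X$ and $\zeta$ in $C^1$ by
smooth ones.
\end{proof}

\begin{proposition}\label{prop:saddle}
There are smooth vector fields $X_a$ and smooth functions $\zeta_a,\eta_a$,
$a=1,\dots,k$, such that, with
\[
\phi_a:=X_aw+\zeta_aw,\qquad
\pi_a(u):=\frac12\int\eta_a\big(|u|^2-w^2\big),\qquad
\pi:=(\pi_1,\dots,\pi_k),
\]
the following hold.
\begin{enumerate}
\item[\textup{(i)}] The matrix $\big(Q(\phi_a,\phi_b)\big)$ is negative
definite.
\item[\textup{(ii)}] The matrix $\big(\int\eta_aw\phi_b\big)$ is invertible.
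\item[\textup{(iii)}] There is a neighborhood $\mathcal U$ of $w$ in $H^1(M)$
such that $I(v)>I(w)$ whenever $v\in\mathcal U\setminus\{w\}$ and
$\pi(v)=0$.
\end{enumerate}
\end{proposition}

\begin{proof}
By Lemma~\ref{lem:dense} we can take $\phi_a$ as close to $e_a$ in $H^1(M)$
as we wish. Since $w\ne0$ almost everywhere, we can also take $\eta_aw$ close
to $e_a$ in $L^2(M)$. Then (i) and (ii) hold, and \eqref{eq:coercive} becomes
\[
Q(\phi,\phi)+C\sum_a\Big(\int\eta_aw\phi\Big)^2\ge c\|\phi\|^2 .
\]
If $\pi(w+\phi)=0$, then $\int\eta_aw\phi=-\frac12\int\eta_a\phi^2$. Hence
$I(w+\phi)\ge I(w)+\frac c2\|\phi\|^2+o(\|\phi\|^2)$, which is (iii).
\end{proof}

\section{The infinite-dimensional problem via minimization}\label{sec:min}

\subsection{The deformed energy}
For $u\in H$ set
\begin{gather*}
J(u):=\frac12\int\big(|\nabla u|^2+h|u|^2\big)
-\frac1{p+1}\sum_i\int|u_i|^{p+1}+P(u),\\
J_\beta(u):=J(u)+|\beta|\int G(u),\qquad
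G(u):=\frac1{q+1}\sum_{i<j}|u_iu_j|^{q+1}.
\end{gather*}
The functional $J_\beta$ is of class $C^1$. A nonnegative critical point $u$
of $J_\beta$ solves \eqref{eq:M-system} with
\begin{equation}\label{eq:V}
V=\sum_b\Theta_b(u)\,\theta_b\in\mathcal V .
\end{equation}
We call $u$ \emph{segregated} if $G(u)=0$ almost everywhere. The map
$S(u):=\sum_i\sigma_i|u_i|$ is continuous from $H$ to $H^1(M)$, and
$S(u^0)=w$. Since $\nabla u_i=0$ almost everywhere on $\{u_i=0\}$, we have
\begin{equation}\label{eq:S}
|S(u)|=|u|\quad\text{and}\quad J(u)=I(S(u))
\qquad\text{for every segregated }u.
\end{equation}

For $\alpha\in\R^k$, let $\Phi_\alpha$ be the time-one map of the flow of
$\sum_a\alpha_aX_a$, and define
\[
\cT_\alpha u:=e^{\sum_a\alpha_a\zeta_a}\;u\circ\Phi_\alpha,\qquad
\cE(\alpha,u):=J(\cT_\alpha u),\qquad
\cE_\beta(\alpha,u):=J_\beta(\cT_\alpha u).
\]
The operators $\cT_\alpha$ are isomorphisms of $H$, strongly continuous in
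$\alpha$, and they preserve nonnegativity and segregation. An integration by
parts and a change of variables give
\begin{equation}\label{eq:pullback}
\begin{aligned}
\cE(\alpha,u)&=\frac12\int\Big(\sum_iA_\alpha(du_i,du_i)+h_\alpha|u|^2\Big)
-\frac1{p+1}\sum_i\int\omega_\alpha|u_i|^{p+1}\\
&\quad+\frac18\sum_b\Big(\int\theta_{b,\alpha}|u|^2-\int\theta_bw^2\Big)^2,\\
\cE_\beta(\alpha,u)&=\cE(\alpha,u)+|\beta|\int\omega_\alpha G(u).
\end{aligned}
\end{equation}
The coefficients are smooth on $\R^k\times M$ and independent of $\beta$,
with $A_0=g^{-1}$ and $\omega_0=1$. In particular $\cE_\beta$ is of class
$C^1$ on $\R^k\times H$. It is smooth in $\alpha$, and derivatives in
$\alpha$ fall only on the coefficients.

By \eqref{eq:S}, $\cE(\alpha,u^0)=I(\cT_\alpha w)$. As $w\in C^2$, we have
$\cT_\alpha w=w+\sum_a\alpha_a\phi_a+o(|\alpha|)$ in $H^1(M)$, and therefore
\[
\cE(\alpha,u^0)=I(w)+\frac12\sum_{a,b}Q(\phi_a,\phi_b)\alpha_a\alpha_b
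+o(|\alpha|^2).
\]
Using Proposition~\ref{prop:saddle}(i), we fix a closed ball
$\mathcal B\subset\R^k$ centered at $0$ on which
\begin{equation}\label{eq:concave}
\partial_\alpha^2\cE(\alpha,u^0)<0,\qquad
A_\alpha\ge\tfrac12g^{-1},\qquad \tfrac12\le\omega_\alpha\le2 .
\end{equation}
The maximum of $\cE(\cdot,u^0)$ on $\mathcal B$ is then $I(w)$, and it is
attained only at $0$.

The critical growth causes no loss of compactness in a small ball.

\begin{lemma}\label{lem:lsc}
There is $\rho_0>0$ with the following property. If $\alpha\in\mathcal B$,
$\|v_j-u^0\|\le\rho_0$ and $v_j\rightharpoonup v$ in $H$, then
\[
\cE(\alpha,v_j)\ge\cE(\alpha,v)+\tfrac18\|v_j-v\|^2+o(1).
\]
\end{lemma}

\begin{proof}
Let $z_j:=v_j-v$. Then $\|z_j\|\le2\rho_0$ and $z_j\to0$ in $L^2$. Arguing
along subsequences, we may assume $z_j\to0$ almost everywhere. By
\eqref{eq:pullback} and the Brezis--Lieb lemma \cite{BL},
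\[
\cE(\alpha,v_j)-\cE(\alpha,v)
=\sum_i\int\Big(\frac12A_\alpha(dz_{j,i},dz_{j,i})
-\frac{\omega_\alpha}{p+1}|z_{j,i}|^{p+1}\Big)+o(1).
\]
The right-hand side is at least $\frac14\|z_j\|^2-C\|z_j\|^{p+1}+o(1)$. We
choose $\rho_0$ so that $C(2\rho_0)^{p-1}\le\frac18$.
\end{proof}

\subsection{The constrained minimum}
Fix $\rho\in(0,\rho_0]$ such that $S(u)\in\mathcal U$ whenever
$\|u-u^0\|\le\rho$, and such that $\rho<\|w\|_{L^2(\Omega)}$ for every nodal
domain $\Omega$. Set
\[
\cK:=\{u\in H:\ \|u-u^0\|\le\rho,\ \pi(u)=0\},\qquad
F_\beta(u):=\max_{\alpha\in\mathcal B}\cE_\beta(\alpha,u).
\]

\begin{proposition}\label{prop:min}
For all large $|\beta|$, the functional $F_\beta$ attains its minimum on $\cK$
at a point $v_\beta$ with nonnegative components. Moreover,
\begin{equation}\label{eq:conv}
v_\beta\to u^0\ \text{ in }H
\qquad\text{and}\qquad|\beta|\int G(v_\beta)\to0
\qquad\text{as }\beta\to-\infty.
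\end{equation}
\end{proposition}

\begin{proof}
\emph{Step 1: existence.}
The map $\pi$ is weakly sequentially continuous, so $\cK$ is weakly
sequentially compact. By Lemma~\ref{lem:lsc} and Fatou's lemma, each
$\cE_\beta(\alpha,\cdot)$ is weakly sequentially lower semicontinuous on
$\cK$. The same is true of their supremum $F_\beta$. Hence there is a
minimizer $v_\beta$. Since $u^0\in\cK$ is segregated,
\begin{equation}\label{eq:upper}
J(v_\beta)+|\beta|\int G(v_\beta)=\cE_\beta(0,v_\beta)
\le F_\beta(v_\beta)\le F_\beta(u^0)=I(w).
\end{equation}

\medskip\noindent
\emph{Step 2: strong convergence.}
Take a sequence $\beta\to-\infty$ along which
$v_\beta\rightharpoonup v\in\cK$. As $J$ is bounded on $\cK$,
\eqref{eq:upper} gives $\int G(v_\beta)\to0$, so $v$ is segregated. By
\eqref{eq:upper}, Lemma~\ref{lem:lsc} and \eqref{eq:S},
\[
I(w)\ge I(S(v))+\tfrac18\|v_\beta-v\|^2+|\beta|\int G(v_\beta)+o(1).
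\]
Now $S(v)\in\mathcal U$ and $\pi(S(v))=\pi(v)=0$.
Proposition~\ref{prop:saddle}(iii) shows that $S(v)=w$, that $v_\beta\to v$
in $H$, and that $|\beta|\int G(v_\beta)\to0$.

\medskip\noindent
\emph{Step 3: identification of the limit.}
We know that $v$ is segregated and $|v|=|w|$. Let $\Omega\subset D_i$ be a
nodal domain. The function $v_i/|w|\in H^1_{\rm loc}(\Omega)$ takes values in
$\{-1,0,1\}$, so it is constant. If the constant were not $1$, we would have
$\|v-u^0\|\ge\|w\|_{L^2(\Omega)}>\rho$. Hence $v_i=|w|$ on $\Omega$, and the
other components vanish there. Thus $v=u^0$, and \eqref{eq:conv} follows.

\medskip\noindent
\emph{Step 4: the sign.}
Replace each component of $v_\beta$ by its absolute value. This does not
change $F_\beta$, $\pi$ or $G$. The new functions still converge to $u^0$ in
$H$, so they belong to $\cK$ for large $|\beta|$.
\end{proof}

\section{The finite-dimensional problem}\label{sec:mult}

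It remains to remove the constraint $\pi=0$ and, for nondegenerate $w$, the
penalty $P$.

By \eqref{eq:pullback}, the norm in $C^2(\mathcal B)$ of
$\cE_\beta(\cdot,v_\beta)-\cE(\cdot,v_\beta)$ is at most
$C|\beta|\int G(v_\beta)$. Thus \eqref{eq:conv} gives
\[
\cE_\beta(\cdot,v_\beta)\longrightarrow\cE(\cdot,u^0)
\quad\text{in }C^2(\mathcal B).
\]
By \eqref{eq:concave}, for large $|\beta|$ the function
$\cE_\beta(\cdot,v_\beta)$ is strictly concave on $\mathcal B$. It has a
unique maximum point $\alpha_\beta$, and $\alpha_\beta\to0$. Consequently
\begin{equation}\label{eq:ubeta}
\partial_\alpha\cE_\beta(\alpha_\beta,v_\beta)=0
\qquad\text{and}\qquad
u_\beta:=\cT_{\alpha_\beta}v_\beta\longrightarrow u^0\ \text{ in }H .
\end{equation}

\begin{proposition}\label{prop:critical}
For all large $|\beta|$, we have $J_\beta'(u_\beta)=0$.
\end{proposition}

\begin{proof}
\emph{Step 1: the equation with multipliers.}
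We have $\pi_a'(u)z=\int\eta_a\,u\cdot z$. By
Proposition~\ref{prop:saddle}(ii), the functions $\eta_au^0$ are linearly
independent. So $\pi'(v_\beta)$ is onto for large $|\beta|$, and
$\|v_\beta-u^0\|<\rho$. Fix such a $\beta$ and let $z\in\ker\pi'(v_\beta)$.
There is a $C^1$ curve $v(s)$ in $\cK$ with $v(0)=v_\beta$ and $v'(0)=z$.
Let $\alpha(s)$ be a maximum point of $\cE_\beta(\cdot,v(s))$ on
$\mathcal B$. Since $\alpha_\beta$ is the only maximum point for $s=0$, we
have $\alpha(s)\to\alpha_\beta$ as $s\to0$. Then
\[
0\le F_\beta(v(s))-F_\beta(v_\beta)
\le\cE_\beta(\alpha(s),v(s))-\cE_\beta(\alpha(s),v_\beta)
=s\,\partial_u\cE_\beta(\alpha_\beta,v_\beta)z+o(s).
\]
As $s$ can have either sign, $\partial_u\cE_\beta(\alpha_\beta,v_\beta)$
vanishes on $\ker\pi'(v_\beta)$. It therefore equals
$\sum_a\lambda_a\pi_a'(v_\beta)$ for some $\lambda\in\R^k$.

A change of variables gives
$\int\eta_a\,\cT_\alpha^{-1}u\cdot\cT_\alpha^{-1}z
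=\int\eta_{a,\alpha}\,u\cdot z$, where $\eta_{a,\alpha}$ is smooth on
$\R^k\times M$ and $\eta_{a,0}=\eta_a$. Hence
\begin{equation}\label{eq:multipliers}
J_\beta'(u_\beta)z=\sum_a\lambda_a\int\eta_{a,\alpha_\beta}\,u_\beta\cdot z
\qquad\text{for all }z\in H .
\end{equation}
This is system \eqref{eq:M-system} with a smooth potential. It follows that
$u_\beta$ and $v_\beta$ are of class $C^2$.

\medskip\noindent
\emph{Step 2: the multipliers vanish.}
Since $v_\beta\in C^2$, the map $\alpha\mapsto\cT_\alpha v_\beta$ is
differentiable with values in $H$, and
\[
\partial_{\alpha_b}\cT_\alpha v_\beta
=(X_{b,\alpha}+\zeta_{b,\alpha})\,\cT_\alpha v_\beta .
\]
Here the vector fields $X_{b,\alpha}$ and the functions $\zeta_{b,\alpha}$
are smooth, independent of $\beta$, and equal to $X_b$ and $\zeta_b$ at
$\alpha=0$. By \eqref{eq:ubeta} and \eqref{eq:multipliers},
\[
\sum_a\lambda_a\int\eta_{a,\alpha_\beta}\,u_\beta\cdot
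(X_{b,\alpha_\beta}+\zeta_{b,\alpha_\beta})u_\beta=0,\qquad b=1,\dots,k.
\]
Because $|u^0|^2=w^2$, the matrix of this linear system converges to
\[
\int\eta_a\,u^0\cdot(X_b+\zeta_b)u^0=\int\eta_aw\phi_b ,
\]
which is invertible. Hence $\lambda=0$ for large $|\beta|$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:manifold}]
By Proposition~\ref{prop:critical}, $u_\beta$ solves \eqref{eq:M-system} with
the potential $V_\beta$ given by \eqref{eq:V}. By \eqref{eq:ubeta},
$\Theta_b(u_\beta)\to0$, that is, $V_\beta\to0$.

Suppose that $w$ is nondegenerate. Choose conformal Killing fields
$Z_1,\dots,Z_d$ such that the functions $\mathcal D_{Z_c}w$ form a basis of
$\cN$. The functional $J_\beta-P$ is invariant under
$u\mapsto|\det d\varphi|^{1/(p+1)}u\circ\varphi$ for every conformal
diffeomorphism $\varphi$. Differentiating along the flow of $Z_c$ at
$u_\beta\in C^2$, and using $J_\beta'(u_\beta)=0$, we obtain
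\[
0=P'(u_\beta)\mathcal D_{Z_c}u_\beta
=\sum_b\Theta_b(u_\beta)\int\theta_b\,u_\beta\cdot\mathcal D_{Z_c}u_\beta,
\qquad c=1,\dots,d .
\]
The last integrals converge to $\int\theta_bw\,\mathcal D_{Z_c}w$, and this
matrix is invertible by \eqref{eq:theta}. So $\Theta_b(u_\beta)=0$ for all $b$
and all large $|\beta|$.
\end{proof}

\section{Proof of Theorems \ref{thm:main} and \ref{thm:all}}\label{sec:proof}

The following lemma will also be used in Section~\ref{sec:counter}.

\begin{lemma}\label{lem:uniform}
Let $u_\beta$ solve \eqref{eq:M-system} with $V=0$, along a sequence
$\beta\to-\infty$. If $u_\beta\to u^0$ in $H$, then $u_\beta\to u^0$
uniformly.
\end{lemma}

\begin{proof}
Each component satisfies
$-\Delta_gu_{\beta,i}\le(|h|+u_{\beta,i}^{p-1})u_{\beta,i}$, and the
coefficient on the right converges in $L^{n/2}(M)$. The Brezis--Kato
iteration is then uniform along the sequence (see \cite[Section~2]{TVY}), so
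$u_\beta$ is bounded in $L^\infty(M)$. Clapp, Pistoia and Tavares
\cite[Appendix~B]{CPT} proved that, on a closed manifold and for any coupling
exponent $q>0$, nonnegative solutions which are bounded in $L^\infty$
uniformly in $\beta<0$ are also bounded in $C^{0,\gamma}$ for each
$\gamma\in(0,1)$. We conclude by the Arzel\`a--Ascoli theorem.
\end{proof}

Let $M$ be the round sphere. Stereographic projection, with the weight
$(2/(1+|x|^2))^{(n-2)/2}$, identifies $H^1(M)$ with $\dot H^1(\R^n)$. It
carries \eqref{eq:M-scalar} and \eqref{eq:M-system} to their Euclidean
counterparts, the potential being multiplied by $4(1+|x|^2)^{-2}$. The two
notions of nondegeneracy agree. Nodal domains correspond to each other,
because removing a point does not disconnect a domain. Hence
Theorem~\ref{thm:manifold} gives Theorem~\ref{thm:all}. Together with
Lemma~\ref{lem:uniform}, it also gives the existence and the convergence in
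Theorem~\ref{thm:main}.

If $n=3,4$, then $q\ge1$. Each component is a nonnegative nontrivial solution
of a linear equation with a bounded potential, so it is positive.

Let $n\ge5$, so that $q<1$, and let $u_\beta$ be any solutions converging to
$u^0$ in $\dot H^1(\R^n)$. Let $K\subset D_i$ be compact and $j\ne i$. By
Lemma~\ref{lem:uniform} there are $R,c>0$ such that, for large $|\beta|$ and
all $x_0\in K$, we have $u_{\beta,i}\ge c$ and $u_{\beta,j}\le1$ on
$\overline{B(x_0,R)}$. On this ball,
\[
\Delta u_{\beta,j}\ge\big(c^{q+1}|\beta|-1\big)u_{\beta,j}^q .
\]
The function $z:=(|x-x_0|/R)^{2/(1-q)}$ equals $1$ on the boundary and
satisfies $\Delta z=C(n,R)z^q$. For large $|\beta|$, the comparison principle
gives $u_{\beta,j}\le z$, and so $u_{\beta,j}(x_0)=0$. \qed

\section{Proof of Theorem \ref{thm:counter}}\label{sec:counter}

The solution $w$ will depend on one periodic variable $t$. We arrange that
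its period is maximal among nearby solutions of an ordinary differential
equation. We then show that the transition layers of the system shorten the
period. The other sides of the torus are taken small, which lets us exclude
also solutions that depend on all the variables.

\subsection{The metric and the solution}
Let $W$ solve $W''+|W|^{p-1}W=0$ with $W(0)=0$ and $W'(0)=1$, and let $T$ be
its first positive zero. Then $W(t+T)=-W(t)$. The functions
\[
W_{\mu,s}(t):=\mu^{\frac{n-2}2}W(\mu(t-s))
\]
solve the same equation, have period $2T/\mu$, and satisfy
$(W_{\mu,s}')^2+\frac2{p+1}|W_{\mu,s}|^{p+1}=\mu^n$. For fixed $t$, the
parameters $(\mu,s)$ are local coordinates in the phase plane, smooth where
$W_{\mu,s}(t)\ne0$. The function $Y:=W^2$ satisfies
\begin{equation}\label{eq:Y}
Y''=2-2\,\frac{p+3}{p+1}\,Y^{q+1},\qquad Y'''=-(p+3)Y^qY' .
\end{equation}

\begin{lemma}\label{lem:f}
There is a nonnegative $f\in C_c^\infty(0,T)$ such that
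\[
\int f^2Y'\,dt=\int f^2Y''\,dt=0,\qquad
\int f^2Y'''\,dt<0<\int f^2\,tY''\,dt .
\]
\end{lemma}

\begin{proof}
Let $(Y_1,\dots,Y_4):=(Y',Y'',Y''',tY'')$. At $t=0$ and $t=T$ we have
$Y=Y'=Y'''=0$ and $Y''=2$. Hence $\int_0^TY_j\,dt=0$ for each $j$. The $Y_j$
are linearly independent on $[0,T]$: evaluating a relation at the endpoints
removes $Y_2$ and $Y_4$, and $Y_3/Y_1$ is not constant by \eqref{eq:Y}.
Choose $\chi_j\in C_c^\infty(0,T)$ with $\int\chi_iY_j\,dt=\delta_{ij}$. Let
$\chi\in C_c^\infty(0,T)$, $0\le\chi\le1$, equal $1$ on their supports. For
small $c_j$, the function $f:=\chi\,(1+\sum_jc_j\chi_j)^{1/2}$ is smooth and
\[
\int f^2Y_j\,dt=\int\chi^2Y_j\,dt+c_j .
\]
The integrals on the right are small if $\chi$ is close to $1$ in $L^1(0,T)$.
So the left-hand sides can be given any sufficiently small values.
\end{proof}

Fix $0<t_0<t_1<T$ with $\operatorname{supp}f\subset(t_0,t_1)$. For
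$(\varepsilon,\mu,s)$ near $(0,1,0)$, let $z$ be the solution of
\begin{equation}\label{eq:ode}
z''+\varepsilon f^2z+|z|^{p-1}z=0
\end{equation}
which equals $W_{\mu,s}$ for $t\le t_0$. It is positive on $[t_0,t_1]$. For
$t\ge t_1$ it equals $W_{\tilde\mu,\tilde s}$, where $(\tilde\mu,\tilde s)$
depends smoothly on $(\varepsilon,\mu,s)$ and equals $(\mu,s)$ when
$\varepsilon=0$. Define
\[
\cF_\varepsilon(\mu,s):=\int f^2(z^2)'\,dt,\qquad
\Lambda_\varepsilon(\mu,s):=\tilde s-s+\frac{2T}{\tilde\mu}.
\]
Multiplying \eqref{eq:ode} by $2z'$, we get
$\tilde\mu^n-\mu^n=-\varepsilon\cF_\varepsilon(\mu,s)$. Moreover,
\[
\cF_0(\mu,s)=\mu^{n-1}\int f^2\,Y'(\mu(t-s))\,dt .
\]
By Lemma~\ref{lem:f}, at $(1,0)$ we have $\cF_0=\partial_s\cF_0=0$ and
$\partial_s^2\cF_0<0<\partial_\mu\cF_0$. Thus $\{\cF_\varepsilon=0\}$ is
locally a graph $\mu=\nu_\varepsilon(s)$, smooth in $(\varepsilon,s)$, with
$\nu_0'(0)=0<\nu_0''(0)$. The function
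$\Lambda_0(\nu_0(s),s)=2T/\nu_0(s)$ has a nondegenerate maximum at $0$.

Fix a small $\varepsilon>0$. Then $\Lambda_\varepsilon(\nu_\varepsilon(s),s)$
has a local maximum at some $s_*$ near $0$. Put
$\mu_*:=\nu_\varepsilon(s_*)$ and $\Lambda:=\Lambda_\varepsilon(\mu_*,s_*)$,
which is close to $2T$. Since
$|\mu-\nu_\varepsilon(s)|\le C|\cF_\varepsilon(\mu,s)|\le C'|\tilde\mu-\mu|$,
there is $C_0$ such that
\begin{equation}\label{eq:maxperiod}
\Lambda_\varepsilon(\mu,s)-\Lambda\le C_0\,|\tilde\mu-\mu|
\qquad\text{for }(\mu,s)\text{ near }(\mu_*,s_*).
\end{equation}

The solution $z$ with parameters $(\mu_*,s_*)$ equals $W_{\mu_*,s_*+\Lambda}$
for $t\ge t_1$. Let $w$ and $h$ be the $\Lambda$-periodic extensions of $z$
and $-\varepsilon f^2$ from $[t_0,t_0+\Lambda]$. Then
\begin{equation}\label{eq:w}
-w''+hw=|w|^{p-1}w\quad\text{on }\R/\Lambda\Z .
\end{equation}
In this period $w$ has exactly two zeros $\tau_1,\tau_2$. They lie in
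$(t_1,t_0+\Lambda)$, and $w'(\tau_j)^2=\mu_*^n$.

We now realize $h$ as a curvature term. Let $O(t)$ be the rotation of $\R^2$
by the angle $\vartheta(t):=2\pi\int_{t_0}^tf\big/\int f$. For $\lambda>0$
consider the $(n-1)\times(n-1)$ matrices
\[
g_t:=O(t)^{\mathsf T}\operatorname{diag}(e^\lambda,e^{-\lambda})\,O(t)
\oplus\mathrm{Id}_{n-3},\qquad t\in[t_0,t_0+\Lambda].
\]
They extend smoothly and periodically in $t$. For $\delta\in(0,1)$ set
\[
M:=(\R/\Lambda\Z)\times(\R^{n-1}/\delta\Z^{n-1}),\qquad g:=dt^2+g_t .
\]
The slices $\{t=\text{const}\}$ are flat, and they are minimal because
$\det g_t=1$. Hence $\Delta_g=\partial_t^2+\Delta_{g_t}$ and
\[
\operatorname{Scal}_g=-\tfrac14\operatorname{tr}\big((g_t^{-1}\partial_tg_t)^2\big)
=-2\sinh^2\!\lambda\;\vartheta'(t)^2 .
\]
We choose $\lambda$ so that $\frac{n-2}{4(n-1)}\operatorname{Scal}_g=h$. Then
$w$ solves \eqref{eq:M-scalar}, has two nodal domains, and has nonvanishing
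gradient on its nodal set. None of $w$, $h$, $g_t$ depends on $\delta$.

\subsection{The reduced equations}
Let $\delta$ be small. Suppose, for a contradiction, that $u=(u_1,u_2)$ solves
\eqref{eq:M-system} with $V=0$ along a sequence $\beta\to-\infty$, and that
$u\to(w^+,w^-)$ in $H$. By Lemma~\ref{lem:uniform} the convergence is uniform.
From now on, constants are independent of $\delta$ and $\beta$, and every
estimate holds once $|\beta|$ is large enough, depending on $\delta$.

We write $\av{\cdot}$ for the average over a slice and $\nabla'$ for the
gradient along it. Integrals are in $t$, over one period unless indicated. Set
\begin{gather*}
N:=u_1^{p+1}+u_2^{p+1}-2|\beta|(u_1u_2)^{q+1},\\
y:=\av{|u|^2},\qquad
E:=\Big\langle|\partial_tu|^2-|\nabla'u|^2+\frac2{p+1}N\Big\rangle .
\end{gather*}
The system reads $Lu=\frac1{p+1}\nabla_uN$. Multiplying it by $u$ and by
$\partial_tu$ and averaging, we obtain
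\begin{equation}\label{eq:reduced}
\frac12y''=E+hy-\frac{p+3}{p+1}y^{q+1}+r,\qquad E'=hy'+e,
\end{equation}
where
\[
r:=2\av{|\nabla'u|^2}+\frac{p+3}{p+1}\big(y^{q+1}-\av N\big),\qquad
e:=-\sum_i\big\langle(\partial_tg_t^{-1})(du_i,du_i)\big\rangle .
\]
The term $r$ has a sign. Indeed, Jensen's inequality, Taylor's formula and the
Poincar\'e inequality on a slice give
\[
0\le\av{|u|^{p+1}}-y^{q+1}\le\av{|u|^{p+1}}-\av{|u|}^{p+1}
\le C\big\langle(|u|-\av{|u|})^2\big\rangle\le C\delta^2\av{|\nabla'u|^2}.
\]
Also $|u|^{p+1}-N\ge2|\beta|(u_1u_2)^{q+1}\ge0$. For small $\delta$ it follows
that
\begin{equation}\label{eq:r}
\tfrac12\,r\le\big\langle|\nabla'u|^2+|u|^{p+1}-N\big\rangle\le r,
\qquad |e|\le Cr\,\mathbf 1_{[t_0,t_1]}.
\end{equation}

Let $\fm:=\int r$. Testing the system with $u$, and using \eqref{eq:w}, we find
\[
\int\av N=\int\av{|\nabla u|^2+h|u|^2}\longrightarrow\int|w|^{p+1}.
\]
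Since $\nabla'u\to0$ in $L^2$, \eqref{eq:r} shows that $\fm\to0$. Integrating
the first equation of the system gives
\begin{equation}\label{eq:flux}
|\beta|\int\av{u_1^qu_2^{q+1}}=\int\av{u_1^p-hu_1}
\longrightarrow-\int_{\{w>0\}}w''=2\mu_*^{n/2}.
\end{equation}
In particular $u_1u_2\not\equiv0$, so $\fm>0$. The next lemma shows that most
of the mass of $r$ lies near the zeros of $w$.

\begin{lemma}\label{lem:bulk}
Let $K$ be a compact interval on which $w\ne0$, and set
$\Xi:=\av{|\partial_tu|^2}-(y')^2/(4y)\ge0$ on $K$. Then
\[
\int_K(r+\Xi)\le C_K\,\delta^2\fm .
\]
\end{lemma}

\begin{proof}
Assume $w>0$ on $K$; otherwise exchange $u_1$ and $u_2$ below. Let $\chi(t)$
be a cutoff equal to $1$ on $K$ and supported in a compact interval
$K'\subset\{w>0\}$. Then $u_1\ge c>0$ for $t\in K'$. Put
$\hat u:=u_1-\av{u_1}$.

\medskip\noindent
\emph{Step 1: an estimate in $L^2$.}
By \eqref{eq:r}, $\int_{K'}\av{u_2^{q+1}}\le C\fm/|\beta|$. If $n\ge4$, then
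$q+1\le2$, and so $\int_{K'}\av{u_2^2}\le C\fm/|\beta|$. If $n=3$, then $q=2$,
and \eqref{eq:flux} gives $\int\av{(u_1u_2)^2}\ge c/|\beta|$. By H\"older's
inequality and \eqref{eq:r}, $\fm\ge c|\beta|^{-1/2}$, and therefore
\[
\int_{K'}\av{u_2^2}\le C(\fm/|\beta|)^{2/3}\le C|\beta|^{-1/2}\fm .
\]
In both cases, the Poincar\'e inequality for $\hat u$ and \eqref{eq:r} yield
\begin{equation}\label{eq:L2}
\int_{K'}\av{\hat u^2+u_2^2}\le C\delta^2\fm .
\end{equation}

\medskip\noindent
\emph{Step 2: the gradients.}
Testing the second equation with $\chi^2u_2$ gives
\[
\int\big\langle|\nabla(\chi u_2)|^2+|\beta|\chi^2(u_1u_2)^{q+1}\big\rangle
\le C\int_{K'}\av{u_2^2}.
\]
Next we test the first equation with $\chi^2\hat u$. Since $\av{\hat u}=0$, we
have $\av{u_1^p\hat u}=\av{(u_1^p-\av{u_1}^p)\hat u}\le C\av{\hat u^2}$.
Moreover $|\hat u|\le Cu_1$ for $t\in K'$. Thus
\[
\int\av{|\nabla(\chi\hat u)|^2}
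\le C\int_{K'}\av{\hat u^2}+C|\beta|\int\chi^2\av{(u_1u_2)^{q+1}} .
\]
Together with \eqref{eq:L2}, these give
\begin{equation}\label{eq:H1}
\int_K\big\langle|\nabla\hat u|^2+|\nabla u_2|^2+|\beta|(u_1u_2)^{q+1}\big\rangle
\le C\delta^2\fm .
\end{equation}
As $|u|^{p+1}-N\le Cu_2^2+2|\beta|(u_1u_2)^{q+1}$, the bound for $r$ follows
from \eqref{eq:r}, \eqref{eq:L2} and \eqref{eq:H1}.

\medskip\noindent
\emph{Step 3: the term $\Xi$.}
We have $\Xi=\min_{\kappa\in\R}\av{|\partial_tu-\kappa u|^2}$. The periodic
function $\av{u_1}$ satisfies $\av{u_1}''\ge-C$, so $|\av{u_1}'|\le C$. Hence
$\kappa:=\av{u_1}'/\av{u_1}$ is bounded on $K$. For this choice,
\[
\partial_tu-\kappa u=(\partial_t\hat u-\kappa\hat u,\ \partial_tu_2-\kappa u_2),
\]
and we conclude by \eqref{eq:L2} and \eqref{eq:H1}.
\end{proof}

\subsection{The contradiction}
Set $\xi:=(y,y',E)$. Then \eqref{eq:reduced} becomes
\begin{equation}\label{eq:forced}
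\xi'=\mathbf b(t,\xi)+(0,2r,e),\qquad
\mathbf b(t,\xi):=\Big(\xi_2,\ 2\xi_3+2h\xi_1-2\,\frac{p+3}{p+1}|\xi_1|^{q+1},\ h\xi_2\Big).
\end{equation}
The field $\mathbf b$ is of class $C^1$. If $z(t)$ solves
$-z''+hz=|z|^{p-1}z$, then
\[
[z]:=\Big(z^2,\ 2zz',\ (z')^2+\frac2{p+1}|z|^{p+1}\Big)
\]
solves $\xi'=\mathbf b(t,\xi)$. We know that $\xi\to[w]$ in $L^1$, that $y$ is
bounded, and that $\fm\to0$. By \eqref{eq:forced}, $\xi'\to[w]'$ in $L^1$ as
well. Hence $\xi\to[w]$ uniformly.

\medskip\noindent
\emph{Step 1: the data at $t_0$.}
For a point $\xi$ near $[w](t_0)$, let $\Psi(\xi)$ be the pair $(\mu,s)$ near
$(\mu_*,s_*)$ such that $[W_{\mu,s}](t_0)$ and $\xi$ have the same first two
entries. The map $\Psi$ is smooth, because $w(t_0)>0$. From now on
$(\mu,s):=\Psi(\xi(t_0))$, so that $(\mu,s)\to(\mu_*,s_*)$. Consider
\[
\mathcal C:=yE-\frac14(y')^2-\frac2{p+1}y^{q+2}
=y\Big(\Xi-\av{|\nabla'u|^2}+\frac2{p+1}\big(\av N-y^{q+1}\big)\Big)
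\]
on $[t_0,t_1]$. We have $|\mathcal C|\le C(r+\Xi)$, and \eqref{eq:reduced}
gives $\mathcal C'=ye-y'r$. By Lemma~\ref{lem:bulk}, both $\mathcal C$ and
$\mathcal C'$ are $O(\delta^2\fm)$ in $L^1(t_0,t_1)$. Therefore
\begin{equation}\label{eq:data}
\xi(t_0)-[W_{\mu,s}](t_0)=\big(0,\,0,\,\mathcal C(t_0)/y(t_0)\big)=O(\delta^2\fm).
\end{equation}

\medskip\noindent
\emph{Step 2: one period.}
Let $\Pi_t$ be the flow of $\xi'=\mathbf b(t,\xi)$ from time $t$ to time
$t_0+\Lambda$. It is of class $C^1$ in $(t,\xi)$ near the graph of $[w]$ over
$[t_0,t_0+\Lambda]$. On this interval $h=-\varepsilon f^2$, so
\[
\Pi_{t_0}\big([W_{\mu,s}](t_0)\big)=[W_{\tilde\mu,\tilde s}](t_0+\Lambda)
=\big[W_{\tilde\mu,\;s+\Lambda_\varepsilon(\mu,s)-\Lambda}\big](t_0).
\]
On the other hand, \eqref{eq:forced} gives
\[
\frac{d}{dt}\Psi\big(\Pi_t(\xi(t))\big)
=D(\Psi\circ\Pi_t)(\xi(t))\,(0,2r,e).
\]
We integrate over $[t_0,t_0+\Lambda]$ and use $\xi(t_0+\Lambda)=\xi(t_0)$ and
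\eqref{eq:data}. By \eqref{eq:r} and Lemma~\ref{lem:bulk}, the contribution of
$e$ is $O(\delta^2\fm)$. Replacing $\xi(t)$ by $[w](t)$ in the derivative costs
$o(\fm)$. We obtain
\begin{equation}\label{eq:period}
\big(\mu-\tilde\mu,\ \Lambda-\Lambda_\varepsilon(\mu,s)\big)
=\int_{t_0}^{t_0+\Lambda}\Gamma\,r+O(\delta^2\fm),\qquad
\Gamma(t):=2\,\partial_{\xi_2}(\Psi\circ\Pi_t)\big([w](t)\big).
\end{equation}
The function $\Gamma$ is continuous and independent of $\delta$ and $\beta$.

\medskip\noindent
\emph{Step 3: the effect of the layers.}
Since $h=0$ on $[\tau_j,t_0+\Lambda]$, for small $\sigma$ we have
\[
\Psi\circ\Pi_{\tau_j}\big([W_{\mu_*,\,s_*+\Lambda+\sigma}](\tau_j)\big)
=(\mu_*,\,s_*+\sigma).
\]
At $\sigma=0$, the argument on the left equals $[w](\tau_j)$ and its derivative
in $\sigma$ is $-[w]'(\tau_j)=(0,-2\mu_*^n,0)$. Hence
\[
\Gamma(\tau_1)=\Gamma(\tau_2)=(0,-\mu_*^{-n}).
\]
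Let $\gamma>0$. Choose neighborhoods of $\tau_1$ and $\tau_2$ on which
$\Gamma$ differs from this value by at most $\gamma$, and apply
Lemma~\ref{lem:bulk} on their complement. Since $r\ge0$, \eqref{eq:period}
yields
\[
|\tilde\mu-\mu|\le(\gamma+C_\gamma\delta^2)\,\fm,\qquad
\Lambda_\varepsilon(\mu,s)-\Lambda\ge\big(\mu_*^{-n}-\gamma-C_\gamma\delta^2\big)\,\fm .
\]
We insert these bounds in \eqref{eq:maxperiod} and divide by $\fm>0$, to get
\[
\mu_*^{-n}\le(1+C_0)(\gamma+C_\gamma\delta^2).
\]
This is false if we choose first $\gamma$ and then $\delta$ small enough. For
such a $\delta$ the sequence $u$ cannot exist, and Theorem~\ref{thm:counter} is
proved. \qed

\end{document}
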